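\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\DD}{\mathbb D}
\newcommand{\KK}{\mathbb K}
\newcommand{\J}{{\mathscr J}}
\newcommand{\inv}{^{-1}}

\begin{document}

\title{Sch\"utzenberger categories and covers of semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of the lifting theorem of Costa and
Steinberg. For semigroups $S$ and $T$ with local units, the theorem extends
each functor $\KK(S)\to\KK(T)$ between Karoubi envelopes to a functor
$\DD(S)\to\DD(T)$ between Sch\"utzenberger categories, in such a way that an
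equivalence extends to an equivalence reflecting regularity and the
$\J$-order. We cover $S$ and $T$ by the same small category and apply one
elementary lemma to each of the two covers.
\end{abstract}

\maketitle

\section{Introduction}

The Karoubi envelope $\KK(S)$ of a semigroup $S$ has been a tool of semigroup
theory since the work of Tilson~\cite{Tilson}. Its objects are the idempotents
of $S$, and it determines a semigroup with local units up to Morita
equivalence~\cite[Theorem~1.1]{Lawson}. Costa and Steinberg~\cite{CS} enlarged
it to the Sch\"utzenberger category $\DD(S)$, which has an object for every
element of $S$ and whose automorphism groups are the Sch\"utzenberger groups.

Their main result~\cite[Theorem~4.5]{CS} concerns semigroups $S$ and $T$ with
local units. It extends a functor $F\colon\KK(S)\to\KK(T)$, by an explicit
formula, to a functor $\widehat F\colon\DD(S)\to\DD(T)$. When $F$ is an
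equivalence, $\widehat F$ is an equivalence that reflects regularity and the
$\J$-order on objects. The result is applied in~\cite{flow} to the flow
equivalence of shifts.

The proof in~\cite{CS} is the only one we know of in this generality. It checks
by computation that $\widehat F$ is well defined and respects composition, and
it gives separate arguments for faithfulness, fullness, essential surjectivity,
regularity and the $\J$-order. These draw on a description of the isomorphisms
of $\DD(S)$ by Green's relations, obtained through inner morphisms of principal
right ideals, and on two propositions about the $\J$-order on arrows.

Here we use a single lemma instead. Informally, a category $C$ covers $S$ if it
maps multiplicatively onto $S$, each hom-set going bijectively to the
corresponding set $eSf$. Hom-sets of $\DD(S)$, regularity and the $\J$-order
are all described by products such as $aSb$ and $aSbSc$, and a cover respects
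such products. Thus a cover induces an equivalence $\DD(C)\to\DD(S)$ with all
the desired properties. An equivalence $F$ provides one category covering both
$S$ and $T$, and $\widehat F$ is the passage from left to right in
\[\DD(S)\longleftarrow\DD(C)\longrightarrow\DD(T).\]
So $\widehat F$ is a functor because it is a composite of functors. Essential
surjectivity, the most delicate point in~\cite{CS}, needs no computation,
because both arrows above are surjective on objects. The relations
$\mathscr R$, $\mathscr L$ and $\mathscr D$ play no part, and we never need to
know what the isomorphisms of $\DD(S)$ are.

The ingredients have precedents. For a category $C$, our $\DD(C)$ is the Freyd,
or epi-mono, completion of $C$, studied by
Grandis~\cite{Grandis1,Grandis2}. Mary~\cite{Mary} noted that this completion
gives the Sch\"utzenberger category when $C$ is a monoid, and treated Morita
equivalence of monoids by making $\DD$ a $2$-functor. Covers are an analogue
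for categories of surjective local isomorphisms of semigroups, which come from
McAlister's work on regular semigroups. Lawson characterized Morita equivalence
by local isomorphisms~\cite[Theorem~1.2]{Lawson}, and obtained Morita
invariants closely related to those considered
here~\cite[Proposition~5.1]{Lawson}. Replacing an equivalence by two surjective
equivalences with a common domain is a standard device of category theory
(cf.~\cite{Makkai}). Our contribution is the observation that this device
reduces the whole theorem to the lemma on covers. A proof based on the
$2$-functoriality of the Freyd completion would still have to compare
$\DD(\KK(S))$ with $\DD(S)$, which is an instance of that lemma; here the lemma
does the rest of the work as well.

Section~\ref{s:prelim} fixes conventions. Section~\ref{s:covers} recalls the
two categories and proves the lemma, and Section~\ref{s:lift} deduces the
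theorem. No result of the papers cited above is used.

\section{Preliminaries on categories}\label{s:prelim}

All categories are small, and arrows are composed from right to left. We use
the standard fact that a functor is an equivalence precisely when it is fully
faithful and essentially surjective~\cite[Section~IV.4]{MacLane}, together with
the following familiar consequence.

\begin{Rmk}\label{r:section}
Let $P\colon A\to B$ be fully faithful, and suppose that for each object $b$ of
$B$ we are given an object $\sigma(b)$ of $A$ with $P\sigma(b)=b$. Inverting
the bijections $A(\sigma(b),\sigma(b'))\to B(b,b')$ makes $\sigma$ a fully
faithful functor with $P\sigma=1_B$. It is an equivalence: for any object $a$
of $A$, the lifts of $1_{P(a)}$ to arrows $a\to\sigma P(a)$ and
$\sigma P(a)\to a$ are mutually inverse.
\end{Rmk}

We regard a category $C$ as the set of its arrows, with a partial
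multiplication. A product of subsets of $C$ is the set of those products of
their elements that are defined. In particular, the hom-sets of $C$ are the
sets $eCf$ with $e,f$ identity arrows. A \emph{semi-functor} from $C$ to a
semigroup $S$ is a map $\pi\colon C\to S$ such that $\pi(ab)=\pi(a)\pi(b)$
whenever $ab$ is defined.

\section{The Sch\"utzenberger category and covers}\label{s:covers}

From now on $S$ and $T$ are semigroups with \emph{local units}: every element
$s$ satisfies $s=esf$ for some idempotents $e,f$.

\subsection{The two categories of a semigroup}

The objects of the \emph{Karoubi envelope} $\KK(S)$ are the idempotents of $S$.
Its arrows $f\to e$ are the triples $(e,s,f)$ with $s\in eSf$, and
$(e,s,f)(f,t,g)=(e,st,g)$. For any semigroup, we write $\gamma$ for the
semi-functor taking an arrow of its Karoubi envelope to the middle entry.

Let $X$ be a semigroup with local units or a category. In both cases
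$a\in aX\cap Xa$ for all $a\in X$, so the usual definitions can be given
without adjoining an identity. An element $a$ is \emph{regular} if $a\in aXa$,
and $a\leq_\J b$ means that $a\in XbX$. The \emph{Sch\"utzenberger category}
$\DD(X)$ has the elements of $X$ as objects. Its arrows $b\to a$ are the
triples $(a,u,b)$ with $u\in aX\cap Xb$, and
\begin{equation}\label{eq:comp}
(a,u,b)(b,v,c)=(a,uy,c)=(a,xv,c)\qquad\text{where } u=xb,\ v=by.
\end{equation}
Since $uy=xby=xv$, this element depends on neither $x$ nor $y$, and it lies in
$aX\cap Xc$. The triples $(a,a,a)$ are identities, and both bracketings of
$(a,xb,b)(b,v,c)(c,cz,d)$ give $(a,xvz,d)$. So $\DD(X)$ is a category. For a
semigroup it is the one defined in~\cite{CS}.

As in~\cite{CS}, a functor $G\colon\DD(X)\to\DD(Y)$ is said to \emph{reflect
regularity and the $\J$-order on objects} if, for all $a,b\in X$,
\[a\text{ is regular}\iff G(a)\text{ is regular},\qquad
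a\leq_\J b\iff G(a)\leq_\J G(b).\]

\subsection{Covers of a semigroup}

A semi-functor $\pi\colon C\to S$ preserves all the products occurring in the
definition of $\DD(C)$. It therefore induces a functor
\[\DD(\pi)\colon\DD(C)\to\DD(S),\qquad
(a,u,b)\mapsto(\pi(a),\pi(u),\pi(b)).\]

\begin{Def}
A \emph{cover} of $S$ is a surjective semi-functor $\pi\colon C\to S$ that maps
$eCf$ bijectively onto $\pi(e)S\pi(f)$ for all identity arrows $e,f$ of $C$.
\end{Def}

\begin{Lemma}\label{l:cover}
If $\pi\colon C\to S$ is a cover, then $\DD(\pi)$ is an equivalence reflecting
regularity and the $\J$-order on objects.
\end{Lemma}

\begin{proof}
Write $\bar a$ for $\pi(a)$. For all $a_1,\dots,a_n\in C$ we have
\begin{equation}\label{eq:products}
\pi(a_1Ca_2\cdots Ca_n)=\bar a_1S\bar a_2\cdots S\bar a_n.
\end{equation}
Indeed, the factor between $a_i$ and $a_{i+1}$ ranges over $gCh$, where $g,h$
are the identities with $a_ig=a_i$ and $ha_{i+1}=a_{i+1}$. Its image ranges
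over $\bar gS\bar h$, and $\bar g,\bar h$ are absorbed by
$\bar a_i,\bar a_{i+1}$.

Let $a,b\in C$, and let $e,f$ be the identities with $ea=a$ and $bf=b$. Then
\[aC\cap Cb=aCf\cap eCb,\qquad
\bar aS\cap S\bar b=\bar aS\bar f\cap\bar eS\bar b.\]
Both $aCf$ and $eCb$ lie in $eCf$, on which $\pi$ is injective. So,
by~\eqref{eq:products}, $\pi$ maps the first intersection bijectively onto the
second. This says that $\DD(\pi)$ is fully faithful. Being surjective on
objects, it is an equivalence.

Now let $e,f$ be the identities with $a=eaf$. Both $aCa$ and $eCbCf$ lie in
$eCf$, so injectivity and~\eqref{eq:products} give
\[a\in aCa\iff\bar a\in\bar aS\bar a,\qquad
a\in eCbCf\iff\bar a\in\bar eS\bar bS\bar f.\]
The first equivalence is the claim about regularity. Since $a=eaf$ and
$\bar a=\bar e\bar a\bar f$, the second says that $a\leq_\J b$ if and only if
$\bar a\leq_\J\bar b$.
\end{proof}

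\section{Lifting a functor through a common cover}\label{s:lift}

Given a functor $F\colon\KK(S)\to\KK(T)$, let $F_m$ be the semi-functor
$\gamma F\colon\KK(S)\to T$. Even for an equivalence, $F_m$ may fail to be
surjective. We remedy this by repeating objects of $\KK(S)$; the result is the
usual mapping path category of $F$.

\begin{Prop}\label{p:common}
Let $F\colon\KK(S)\to\KK(T)$ be a functor. There exist a category $C$
containing $\KK(S)$ as a full subcategory, a cover $\pi\colon C\to S$ extending
$\gamma$, and a semi-functor $\rho\colon C\to T$ extending $F_m$, such that
$\rho$ is a cover whenever $F$ is an equivalence.
\end{Prop}

\begin{proof}
The objects of $C$ are the pairs $(e,\theta)$, where $e$ is an idempotent of
$S$ and $\theta$ is an isomorphism of $\KK(T)$ with domain $F(e)$. The hom-set
from $(f,\psi)$ to $(e,\theta)$ is a copy of $\KK(S)(f,e)$, and composition is
that of $\KK(S)$. We embed $\KK(S)$ by identifying $e$ with $(e,1_{F(e)})$. For
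$a\colon(f,\psi)\to(e,\theta)$, put
\[\pi(a)=\gamma(a),\qquad \rho(a)=\gamma\bigl(\theta F(a)\psi\inv\bigr).\]
These maps extend $\gamma$ and $F_m$. Both are semi-functors, the inner factors
$\psi\inv\psi$ cancelling in the case of $\rho$.

The map $\pi$ sends the identities at $(e,\theta)$ and $(f,\psi)$ to $e$ and
$f$, and it sends the above hom-set bijectively onto $eSf$. The sets $eSf$
exhaust $S$, so $\pi$ is a cover. The map $\rho$ sends the same identities to
the codomains $p$ of $\theta$ and $q$ of $\psi$. If $F$ is fully faithful, it
sends the hom-set bijectively onto $pTq$. If $F$ is also essentially
surjective, then every pair $p,q$ of idempotents of $T$ occurs. The sets $pTq$
exhaust $T$, so $\rho$ is then a cover.
\end{proof}

To state the theorem in its original form we need a definition and a
construction from~\cite[Section~4]{CS}.

\begin{Def}
A functor $G\colon\DD(S)\to\DD(T)$ is \emph{good} if it restricts to an
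equivalence $\KK(S)\to\KK(T)$ and each $s\in S$ admits idempotents $e_s,f_s$
such that $s=e_ssf_s$ and both $G(e_s,s,s)$ and $G(s,s,f_s)$ have middle entry
$G(s)$.
\end{Def}

For each $s\in S$ choose idempotents $e_s,f_s$ with $s=e_ssf_s$, taking
$e_s=f_s=s$ when $s$ is idempotent. For a functor $F\colon\KK(S)\to\KK(T)$, set
\begin{equation}\label{eq:hat}
\widehat F(s)=F_m(e_s,s,f_s),\qquad
\widehat F(s,u,t)=\bigl(\widehat F(s),F_m(e_s,u,f_t),\widehat F(t)\bigr).
\end{equation}

\begin{Thm}[Costa and Steinberg]\label{t:main}
Let $S,T$ be semigroups with local units. For every functor
$F\colon\KK(S)\to\KK(T)$, the formulas~\eqref{eq:hat} define a functor
$\widehat F\colon\DD(S)\to\DD(T)$ extending $F$. If $F$ is an equivalence, then
$\widehat F$ is good and is an equivalence reflecting regularity and the
$\J$-order on objects.
\end{Thm}

\begin{proof}
Take $C,\pi,\rho$ from Proposition~\ref{p:common}. For $s\in S$, the arrow
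$\sigma(s)=(e_s,s,f_s)$ of $\KK(S)\subseteq C$ is an object of $\DD(C)$ that
$\DD(\pi)$ sends to $s$. By Lemma~\ref{l:cover} and Remark~\ref{r:section},
$\sigma$ extends to an equivalence $\sigma\colon\DD(S)\to\DD(C)$ with
$\DD(\pi)\sigma=1_{\DD(S)}$. It reflects regularity and the $\J$-order on
objects because $\DD(\pi)$ does.

The middle entry of $\sigma(s,u,t)$ lies in $\sigma(s)C\cap C\sigma(t)$, so it
is an arrow $f_t\to e_s$. As $\pi$ sends it to $u$, it is $(e_s,u,f_t)$. Since
$\rho$ extends $F_m$, the formulas~\eqref{eq:hat} say exactly that
\[\widehat F=\DD(\rho)\,\sigma.\]
Hence $\widehat F$ is a well-defined functor. It extends $F$ because
$e_s=f_s=s$ for idempotent $s$.

Suppose that $F$ is an equivalence. Then $\rho$ is a cover, so
Lemma~\ref{l:cover} applies to it. Thus $\DD(\rho)$ and $\sigma$ are both
equivalences reflecting regularity and the $\J$-order on objects, and so is
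their composite $\widehat F$. Finally, $e_{e_s}=e_s$ and $f_{f_s}=f_s$, so
$\widehat F(e_s,s,s)$ and $\widehat F(s,s,f_s)$ both have middle entry
$F_m(e_s,s,f_s)=\widehat F(s)$. Therefore $\widehat F$ is good.
\end{proof}

\begin{Cor}
Semigroups with local units whose Karoubi envelopes are equivalent have
equivalent Sch\"utzenberger categories.\qed
\end{Cor}

In~\cite{CS} the theorem is derived from a statement about arbitrary good
functors~\cite[Lemma~4.4]{CS}. We did not need that statement, but it follows
from the theorem, because the lifts $\widehat F$ are the only good functors.

\begin{Cor}
Every good functor $G\colon\DD(S)\to\DD(T)$ equals $\widehat F$ for its
restriction $F\colon\KK(S)\to\KK(T)$ and a suitable choice of the $e_s,f_s$. In
particular, $G$ is an equivalence reflecting regularity and the $\J$-order on
objects.
\end{Cor}

\begin{proof}
Take the $e_s,f_s$ given by the definition of a good functor. As $G$ preserves
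identities, we may take $e_s=f_s=s$ when $s$ is idempotent. By~\eqref{eq:comp},
the middle entry of an arrow is unchanged by composing with an arrow of the
form $(a,b,b)$ on the left, or of the form $(b,b,c)$ on the right. Thus
\[(e_s,u,f_t)=(e_s,s,s)(s,u,t)(t,t,f_t).\]
The images under $G$ of the two outer factors are again of these forms, so
$G(s,u,t)$ has middle entry $F_m(e_s,u,f_t)$. Taking $u=t=s$ gives
$G(s)=\widehat F(s)$, and hence $G=\widehat F$.
\end{proof}

\end{document}
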